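\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathcal H}

\title[Square functions with rough kernels]{A short proof of the weighted estimates for square functions with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sato's theorems on the $L^p_w$-boundedness of Littlewood--Paley functions whose kernels have no regularity. A square function does not change when its kernel is dilated. This reduces the theorems to kernels supported in the unit ball, and for these the two estimates needed follow from Plancherel's theorem on the line and H\"older's inequality. The proof also weakens the hypotheses.
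\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the weighted inequalities for rough square functions obtained by Sato \cite{S}. Let $\psi\in L^1(\R^n)$ be such that
\begin{equation}\label{mean}
\int_{\R^n}\psi(x)\,dx=0 .
\end{equation}
Write $\psi_t(x)=t^{-n}\psi(x/t)$ and
\[
S_\psi(f)(x)=\left(\int_0^\infty|\psi_t\star f(x)|^2\,\frac{dt}{t}\right)^{1/2}.
\]
Benedek, Calder\'on and Panzone \cite{BCP} showed that $S_\psi$ is bounded on $L^p$, $1<p<\infty$, if $|\psi(x)|\le c(1+|x|)^{-n-\epsilon}$ and $\psi$ satisfies a H\"older condition in the $L^1$ norm. Two kernels of this classical kind will enter our proof.

\begin{example}
Let $P_t$ be the Poisson kernel and $Q=-\partial_tP_t|_{t=1}$, so that $S_Q$ is the Littlewood--Paley $g$ function. With $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ we have $\hat Q(\xi)=2\pi|\xi|e^{-2\pi|\xi|}$. Hence, for $\xi\ne0$,
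\begin{equation}\label{Q}
\int_0^\infty\hat Q(r\xi)\,\frac{dr}{r}=1,
\qquad
\hat Q(\xi)^2\le C\min(|\xi|,|\xi|^{-1}).
\end{equation}
\end{example}

\begin{example}
Let $B$ be the closed unit ball, $\varphi=|B|^{-1}\chi_B$ and $\eta=\varphi-\varphi_{1/2}$. Then $S_\eta(f)$ compares the means of $f$ over concentric balls of radii $t$ and $t/2$.
\end{example}

Sato proved that no regularity is needed, even in the presence of a Muckenhoupt weight. We state his results with their original numbers. Put $x'=x/|x|$, $\|f\|_{L^p_w}=(\int|f|^pw\,dx)^{1/p}$ and
\[
B_\epsilon(\psi)=\int_{|x|>1}|\psi(x)|\,|x|^\epsilon\,dx,
\qquad
D_u(\psi)=\left(\int_{|x|<1}|\psi(x)|^u\,dx\right)^{1/u}.
\]
Throughout the note $\psi\in L^1(\R^n)$ satisfies \eqref{mean}, $2\le q\le\infty$, $1/q+1/q'=1$, and $s=2/q'\in[1,2]$.

\begin{theorem}
Let $B_\epsilon(\psi)$ and $D_u(\psi)$ be finite for some $\epsilon>0$ and $u>1$, and let $H_\psi(x)=\sup_{|y|\ge|x|}|\psi(y)|$ be integrable. Then $S_\psi$ is bounded on $L^p_w$ whenever $1<p<\infty$ and $w\in A_p$.
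\end{theorem}

This is the case $\Omega=1$, $q=\infty$ of the next result.

\begin{theorem}
Let $B_\epsilon(\psi)$ and $D_u(\psi)$ be finite for some $\epsilon>0$ and $u>1$. Let $|\psi(x)|\le h(|x|)\Omega(x')$, where $h\ge0$ is non-increasing on $(0,\infty)$, $H(x)=h(|x|)$ is integrable, and $0\le\Omega\in L^q(S^{n-1})$. Then $S_\psi$ is bounded on $L^p_w$ whenever $q'<p<\infty$ and $w\in A_{p/q'}$.
\end{theorem}

\begin{theorem}
The conclusion of Theorem 2 also holds if $\psi$ belongs to $L^q(\R^n)$ and has compact support.
\end{theorem}

We obtain all three from one inequality. Let $E_k=\{2^{k-1}<|x|\le2^k\}$ and
\[
K_q(\psi)=\sum_{k\in\Z}2^{kn/q'}\|\psi\chi_{E_k}\|_q,
\qquad
\Lambda(\psi)=\sum_{k\in\Z}|k|\left|\int_{E_k}\psi(x)\,dx\right| ;
\]
the first quantity is a Herz norm. The letter $C$ denotes constants that depend only on $n$, the exponents, and an upper bound for the Muckenhoupt constant of the weight.

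\begin{theorem}
Let $K_q(\psi)$ and $\Lambda(\psi)$ be finite. If $q'<p<\infty$ and $w\in A_{p/q'}$, then
\[
\|S_\psi(f)\|_{L^p_w}\le C\bigl(K_q(\psi)+\Lambda(\psi)\bigr)\|f\|_{L^p_w}
\qquad\text{for all } f\in L^p_w .
\]
\end{theorem}

The main point is that $S_{\psi_r}=S_\psi$ for every $r>0$. Each annular piece of $\psi$ can therefore be moved into the unit ball separately, and Theorem 4 reduces to the following special case.

\begin{proposition}
Let $a\in L^q(\R^n)$ be supported in $B$ and have integral zero. If $w\in A_s$, then
\[
\|S_a(f)\|_{L^2_w}\le C\|a\|_q\|f\|_{L^2_w}
\qquad\text{for all } f\in C_c^\infty(\R^n).
\]
\end{proposition}

The proof in \cite{S} treats the kernel as a whole. Its longest part obtains the decay of $\hat\psi$ from a bound for the double integrals
\[
\iint|\psi(x)\psi(y)|\,|\langle\xi,x-y\rangle|^{-\epsilon}\,dx\,dy
\]
(see \cite[Lemmas 2 and 3]{S}). It also uses Duoandikoetxea's weighted theorem for the rough maximal operator $M_\Omega$ \cite{D1}, and separate arguments for the cases $q>2$ and $q=2$ of Theorem 3. Here the double integrals, the rough maximal operator and the case distinctions all disappear, and no further result is quoted in their place.

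As in \cite{S}, we keep the idea of Duoandikoetxea and Rubio de Francia \cite{DR} of interpolating between a decaying unweighted estimate and a uniform weighted one, and we finish by extrapolation. We apply this idea through Calder\'on's reproducing formula, so that neither $t$ nor $\xi$ has to be split into dyadic ranges. Cutting a function into annuli and correcting the means is familiar from the atomic decomposition of molecules \cite{CW}. For H\"older continuous kernels, a decomposition of this type due to Uchiyama is used to pass to compact support by Wilson \cite{W} and Xu \cite[\S5]{X}.

Among later works, Duoandikoetxea and Seijo \cite{DS} treat rough square functions by weighted $L^2$ estimates and extrapolation, for larger classes of weights. Unweighted results for other ranges of exponents are in \cite{FS,D3}, and discrete and non-isotropic versions of Theorem 1 are in \cite{S2,S3}.

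We prove Proposition 1 in \S2 and the theorems in \S3, and give an application in \S4. We close this section with the four classical facts that we quote. None of them concerns rough kernels, and all are used in \cite{S}, the first in its dyadic form. Let $\HH_w$ be the $L^2$ space of the measure $w(x)\,dx\,dt/t$ on $\R^n\times(0,\infty)$, written $\HH$ when $w=1$.

\begin{itemize}
\item[(A)] (The weighted $g$ function inequality; see \cite{MW}.) If $w\in A_2$, then $\|S_Q(f)\|_{L^2_w}\le C\|f\|_{L^2_w}$.
\item[(B)] (See \cite[Chap.~IV]{GR}.) If $w\in A_s$, then $w^{1/\gamma}\in A_s$ for some $\gamma\in(0,1)$. Both $\gamma$ and the $A_s$ constant of $w^{1/\gamma}$ are controlled by $n$, $s$ and the $A_s$ constant of $w$.
\item[(C)] (Stein and Weiss \cite{SW}.) If a linear operator maps $L^2$ to $\HH$ with norm $M_0$ and $L^2_v$ to $\HH_v$ with norm $M_1$, then for $0<\gamma<1$ it maps $L^2_{v^\gamma}$ to $\HH_{v^\gamma}$ with norm at most $M_0^{1-\gamma}M_1^\gamma$.
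\item[(D)] (Rubio de Francia \cite{R}; for this form see \cite{D2}.) Let $1\le p_0<\infty$. If a family of pairs $(F,G)$ of non-negative functions satisfies $\|F\|_{L^{p_0}_w}\le C\|G\|_{L^{p_0}_w}$ for all $w\in A_{p_0}$, then it satisfies $\|F\|_{L^{p_1}_w}\le C\|G\|_{L^{p_1}_w}$ for all $1<p_1<\infty$ and $w\in A_{p_1}$.
\end{itemize}

\section{Proof of Proposition 1}

We need two elementary estimates. The first is the usual projection argument from the theory of the Radon transform.

\begin{lemma}
If $a\in L^2(\R^n)$ is supported in $B$ and has integral zero, then
\[
\int_0^\infty|\hat a(t\theta)|^2(1+t^{-2})\,dt\le C\|a\|_2^2
\qquad\text{for all }\theta\in S^{n-1}.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\hat a(t\theta)$ is the one-dimensional Fourier transform of $\rho(\tau)=\int_{\theta^\perp}a(\tau\theta+y)\,dy$, where $\rho(\tau)=a(\tau\theta)$ if $n=1$. As $a$ is supported in $B$, Schwarz's inequality gives $\|\rho\|_{L^2(\R)}\le C\|a\|_2$. By Plancherel's theorem, $\int_0^\infty|\hat a(t\theta)|^2dt\le C\|a\|_2^2$. The term $t^{-2}$ matters only for $t<1$, and there we use
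\[
|\hat a(t\theta)|=|\hat a(t\theta)-\hat a(0)|\le2\pi t\|a\|_1\le Ct\|a\|_2 .\qedhere
\]
\end{proof}

The second uses only the definition of $A_s$. For $q=2$ it appears in \cite[\S3]{S}.

\begin{lemma}
If $a\in L^q(\R^n)$ is supported in $B$ and $w\in A_s$, then
\[
\|a_t\star f\|_{L^2_w}\le C\|a\|_q\|f\|_{L^2_w}\qquad\text{for all } t>0 .
\]
\end{lemma}

\begin{proof}
Let $I$ be a cube of side $t$ and $3I$ its concentric triple. For $x\in I$, H\"older's inequality gives $|a_t\star f(x)|\le\|a\|_q(t^{-n}\int_{3I}|f|^{q'})^{1/q'}$. Hence, with $w(J)=\int_Jw$,
\[
\int_I|a_t\star f|^2w
\le C\|a\|_q^2\,w(3I)\left(\frac1{|3I|}\int_{3I}|f|^{q'}\right)^{s}
\le C\|a\|_q^2\int_{3I}|f|^2w .
\]
The last step is the $A_s$ condition in the form $w(J)(|J|^{-1}\int_JG)^s\le C\int_JG^sw$, applied to $G=|f|^{q'}$. Now sum over a tiling of $\R^n$ by cubes $I$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
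We may assume that $\|a\|_q=1$, so that $\|a\|_2\le C$. For $r>0$ define
\[
T_rf(x,t)=a_t\star Q_{rt}\star f(x).
\]
By Plancherel's theorem, \eqref{Q} and Lemma 1,
\begin{equation}\label{unweighted}
\begin{split}
\|T_rf\|_{\HH}^2
&\le C\int_{\R^n}|\hat f(\xi)|^2\int_0^\infty|\hat a(t\xi')|^2\min\Bigl(rt,\frac1{rt}\Bigr)\,\frac{dt}{t}\,d\xi\\
&\le C\min(r,r^{-1})\,\|f\|_2^2 .
\end{split}
\end{equation}
Use (B) to choose $\gamma\in(0,1)$ with $v=w^{1/\gamma}\in A_s\subset A_2$. By Lemma 2, the substitution $t\mapsto t/r$ and (A),
\begin{equation}\label{weighted}
\|T_rf\|_{\HH_v}^2
\le C\int_0^\infty\|Q_{rt}\star f\|_{L^2_v}^2\,\frac{dt}{t}
=C\|S_Q(f)\|_{L^2_v}^2
\le C\|f\|_{L^2_v}^2 .
\end{equation}
For $f\in C_c^\infty$, Fourier inversion and \eqref{Q} give $a_t\star f(x)=\int_0^\infty T_rf(x,t)\,dr/r$; Fubini's theorem applies since $\hat Q\ge0$, $\hat a$ is bounded and $\hat f\in L^1$. Using Minkowski's inequality, and then applying (C) to \eqref{unweighted} and \eqref{weighted}, we get
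\begin{align*}
\|S_a(f)\|_{L^2_w}
&\le\int_0^\infty\|T_rf\|_{\HH_w}\,\frac{dr}{r}\\
&\le C\|f\|_{L^2_w}\int_0^\infty\min(r,r^{-1})^{(1-\gamma)/2}\,\frac{dr}{r}
\le C\|f\|_{L^2_w}.\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems 1--4}

\begin{proof}[Proof of Theorem 4]
Define $b^k$ by $(b^k)_{2^k}=\psi\chi_{E_k}$. Then $b^k$ is supported in $B$ and $\sum_k\|b^k\|_q=K_q(\psi)$. With $\varphi$ and $\eta$ as in Example 2, put
\[
c_k=\int_{E_k}\psi=\int b^k,\qquad a^k=b^k-c_k\varphi .
\]
Each $a^k$ is supported in $B$ and has integral zero, and $\|a^k\|_q\le2\|b^k\|_q$ by H\"older's inequality. Since $\sum_kc_k=0$ by \eqref{mean},
\[
\psi=\sum_{k\in\Z}(a^k)_{2^k}+\sum_{k\in\Z}c_k(\varphi_{2^k}-\varphi).
\]
Both series converge absolutely in $L^1$, so their dilates can be convolved term by term with $f\in C_c^\infty$. As $\eta_{2^j}=\varphi_{2^j}-\varphi_{2^{j-1}}$, the function $\varphi_{2^k}-\varphi$ is, up to sign, a sum of $|k|$ dilates of $\eta$. The square function is subadditive in its kernel and unchanged when the kernel is dilated. Therefore, at every point,
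\[
S_\psi(f)\le\sum_{k\in\Z}S_{a^k}(f)+\Lambda(\psi)\,S_\eta(f).
\]
Let $N=K_q(\psi)+\Lambda(\psi)$, which we may assume positive. Proposition 1, applied to $a^k$ and $\eta$, gives $\|S_\psi(f)\|_{L^2_w}\le CN\|f\|_{L^2_w}$ for all $w\in A_s$. Apply (D) to the pairs $\bigl((S_\psi(f)/N)^{q'},|f|^{q'}\bigr)$ with $p_0=s$ and $p_1=p/q'$. This proves the theorem for $f\in C_c^\infty$.

The passage to general $f\in L^p_w$ is routine. Since $|\psi|=\sum_k|b^k|_{2^k}$, Lemma 2 and (D) show in the same way that convolution with $|\psi|_t$ is bounded on $L^p_w$. So the integral $\psi_t\star f(x)$ converges absolutely for almost every $(x,t)$. Moreover, if $f_j\in C_c^\infty$ and $\sum_j\|f-f_j\|_{L^p_w}<\infty$, then $\psi_t\star f_j(x)\to\psi_t\star f(x)$ for almost every $(x,t)$. Fatou's lemma now gives the inequality for $f$.
\end{proof}

\begin{proof}[Proofs of Theorems 1, 2 and 3]
It suffices to check that $\Lambda(\psi)$ and $K_q(\psi)$ are finite under the hypotheses of Theorem 2 or Theorem 3. In both cases $B_\epsilon(\psi)$ and $D_u(\psi)$ are finite for some $\epsilon>0$ and $u>1$. Using H\"older's inequality for $|x|<1$ and $\log|x|\le|x|^\epsilon/\epsilon$ for $|x|>1$, we get
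\[
\Lambda(\psi)\le\int_{\R^n}|\psi(x)|\bigl(1+\bigl|\log_2|x|\bigr|\bigr)\,dx<\infty .
\]
In Theorem 2 we have $|\psi(x)|\le h(2^{k-1})\Omega(x')$ on $E_k$ and $h(2^{k-1})\le H$ on $E_{k-1}$, so
\[
K_q(\psi)\le C\|\Omega\|_q\sum_{k\in\Z}2^{kn}h(2^{k-1})\le C\|\Omega\|_q\|H\|_1 .
\]
In Theorem 3, if $\psi$ vanishes for $|x|>2^m$, then $K_q(\psi)\le\|\psi\|_q\sum_{k\le m}2^{kn/q'}<\infty$.
\end{proof}

\section{Applications}

The results on Carleson measures and paraproducts in \cite[\S4]{S} are deduced there from Theorem 1, so the present proof serves for them too. For Marcinkiewicz integrals, Theorem 4 gives more than Theorem 1 does.

\begin{corollary}
Let $\psi(x)=\beta(|x|)\,|x|^{-n}\Omega(x')$, where $\Omega\in L^q(S^{n-1})$ has integral zero and $\beta$ is a measurable function with
\[
\sigma=\sum_{k\in\Z}\ \sup_{2^{k-1}<r\le2^k}|\beta(r)|<\infty .
\]
Then $S_\psi$ is bounded on $L^p_w$ whenever $q'<p<\infty$ and $w\in A_{p/q'}$.
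\end{corollary}

\begin{proof}
We have $\|\psi\|_1\le CK_q(\psi)\le C\sigma\|\Omega\|_q$. Since $\psi$ has integral zero on each $E_k$, \eqref{mean} holds and $\Lambda(\psi)=0$. Thus Theorem 4 applies.
\end{proof}

The choice $\beta(r)=r^\epsilon\chi_{(0,1]}(r)$, $q=\infty$ gives \cite[Corollary 1]{S}. One may also take $\beta(r)=(1+|\log r|)^{-2}$. Then, unless $\Omega=0$, both $B_\epsilon(\psi)$ and $D_u(\psi)$ are infinite for all $\epsilon>0$ and $u>1$.

\begin{thebibliography}{99}

\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{D1} J. Duoandikoetxea, \emph{Weighted norm inequalities for homogeneous singular integrals}, Trans. Amer. Math. Soc. \textbf{336} (1993), 869--880.

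\bibitem{D2} J. Duoandikoetxea, \emph{Extrapolation of weights revisited: new proofs and sharp bounds}, J. Funct. Anal. \textbf{260} (2011), 1886--1901.

\bibitem{D3} J. Duoandikoetxea, \emph{Sharp $L^p$ boundedness for a class of square functions}, Rev. Mat. Complut. \textbf{26} (2013), 535--548.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{DS} J. Duoandikoetxea and E. Seijo, \emph{Weighted inequalities for rough square functions through extrapolation}, Studia Math. \textbf{149} (2002), 239--252.

\bibitem{FS} D. Fan and S. Sato, \emph{Remarks on Littlewood--Paley functions and singular integrals}, J. Math. Soc. Japan \textbf{54} (2002), 565--585.

\bibitem{GR} J. Garc\'{\i}a-Cuerva and J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, Amsterdam, 1985.

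\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Norm inequalities for the Littlewood--Paley function $g^*_\lambda$}, Trans. Amer. Math. Soc. \textbf{191} (1974), 95--111.

\bibitem{R} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{S} S. Sato, \emph{Remarks on square functions in the Littlewood--Paley theory}, Bull. Austral. Math. Soc. \textbf{58} (1998), 199--211; arXiv:math/9809046.

\bibitem{S2} S. Sato, \emph{Littlewood--Paley equivalence and homogeneous Fourier multipliers}, arXiv:1601.03173.

\bibitem{S3} S. Sato, \emph{Boundedness of Littlewood--Paley operators relative to non-isotropic dilations}, Czechoslovak Math. J. \textbf{69} (2019), 337--351.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

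\bibitem{W} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007), 771--791.

\bibitem{X} Q. Xu, \emph{Holomorphic functional calculus and vector-valued Littlewood--Paley--Stein theory for semigroups}, arXiv:2105.12175.

\end{thebibliography}

\end{document}
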